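\documentclass[10pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\numberwithin{equation}{section}
\numberwithin{definition}{section}

\newcommand{\id}{\mathrm{id}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Cb}{\mathbb{C}}
\newcommand{\Zb}{\mathbb{Z}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Mc}{\mathcal{M}}
\newcommand{\Zc}{\mathcal{Z}}
\newcommand{\SV}{\mathbf{SVect}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\coev}{\mathrm{coev}}
\newcommand{\tev}{\widetilde{\mathrm{ev}}}
\newcommand{\tcoev}{\widetilde{\mathrm{coev}}}
\newcommand{\tr}{\mathrm{tr}}
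\newcommand{\FP}{\mathrm{FPdim}}
\allowdisplaybreaks

\begin{document}

\title{Spin from defects without the Nakayama condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Novak and Runkel obtain a two-dimensional quantum field theory on spin surfaces from an oriented theory and a $\Delta$-separable Frobenius algebra of topological defects whose Nakayama automorphism satisfies $N^2=\id$. We show that the last condition can be dropped whenever the defects form a ribbon tensor category, which need not be semisimple or finite: every $\Delta$-separable Frobenius algebra has a counit for which it is again $\Delta$-separable and $N^2=\id$. The same holds for simple algebras with split unit in any spherical tensor category. Sphericality alone is not enough, as $N$ can then have any finite order modulo inner automorphisms. We also show that, up to an Euler term, the spin theory depends only on the Morita class of the algebra. For rational conformal field theory this gives a list of all Morita classes of input data and a characterisation of the Neveu-Schwarz bulk algebras which arise.
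\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $Q$ be a quantum field theory on oriented surfaces which admits topological line defects and topological junctions. These form a pivotal monoidal category $\Dc$. Novak and Runkel \cite{NR} showed how to turn $Q$ into a theory $Q^A$ on spin surfaces by covering each surface with a network of defects which encodes its spin structure. The input is a $\Delta$-separable Frobenius algebra $A\in\Dc$ whose Nakayama automorphism $N$ satisfies $N^2=\id$. We will call such an algebra a {\em spin algebra}.

The condition on $N$ appears to be a serious restriction. It is one member of the family $N^r=\id$, which belongs to $r$-spin surfaces \cite{RS,CS}, and one might expect every $r$ to contribute its own theories. In this paper we prove that for a large class of defect categories this does not happen:
\begin{quote}
In a ribbon tensor category, every $\Delta$-separable Frobenius algebra becomes a spin algebra after a change of counit. For a simple algebra, the resulting spin theory is unique up to an Euler term.
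\end{quote}
Here a tensor category is abelian, with objects of finite length. It need not be semisimple, and it may have infinitely many simple objects. Non-semisimple ribbon categories describe the line defects of logarithmic conformal field theories in the Cardy case \cite{HR}.

A change of counit alters $N$ by an inner automorphism. The relevant invariant of a simple $\Delta$-separable Frobenius algebra is therefore the order $r(A)$ of $N$ modulo inner automorphisms. We show in Proposition~\ref{prop:counit} that $A$ can be made into a spin algebra if and only if $r(A)\le2$. The following table collects our results on $r(A)$.

\begin{center}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{l|l|l|l}
tensor category $\Dc$ & condition on $A$ & $r(A)$ & see\\
\hline
pivotal & none & finite & Lemma~\ref{lem:Zk}\\
spherical & none & all values occur & Proposition~\ref{prop:sharp}\\
spherical & the unit splits & $1$ or $2$ & Theorem~\ref{thm:main}\\
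ribbon & none & $1$ or $2$ & Theorem~\ref{thm:main}
\end{tabular}
\end{center}

The third line follows from moving a defect loop across a sphere. This argument gives nothing if the loop evaluates to zero, which can happen when $\Dc$ is not semisimple. The last line needs a different idea. We show that the braided centre of $A$ is separable, deduce that it is self-dual, and identify its linear functionals with the elements of $A$ which implement $N^{-2}$.

\medskip

Let us compare this with earlier work. The construction of \cite{NR} was developed for rational conformal field theories in \cite{RW,RSW}, where $N^2=\id$ remains a hypothesis. It is remarked in \cite{RSW} that this can be weakened to $N^2$ being inner. Morita-invariant formulations, in which one trivialises a power of a Serre automorphism, are given in \cite{CS,CL}.

For fusion categories it is known that the square of the relative Serre functor, which acts by twisting with $N^2$, is trivial. This follows from the Radford isomorphism for module categories of Fuchs, Galindo, Jaklitsch and Schweigert \cite{FGJS}, and Freed, Scheimbauer and Teleman prove it for fusion supercategories \cite[Thm.\,4.2]{FST}. In that case our contribution is the passage to strict input data and the comparison of amplitudes. For a non-semisimple finite tensor category, the formula of \cite{FGJS} involves the distinguished invertible object of the dual category, and so it leaves open whether $N^2$ is inner. For commutative algebras $N$ is given by the twist and $N^2=\id$ is elementary, see \cite{GR}. To our knowledge the statement for arbitrary algebras in ribbon tensor categories is new, as is its failure in spherical ones.

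Two of our tools have classical origins. Lemma~\ref{lem:Bsep} adapts the theorem of Auslander and Goldman \cite{AG} on the centre of a separable algebra; see \cite{Ra} for this problem in symmetric monoidal $\infty$-categories. Lemma~\ref{lem:nil} is a form of the additivity of traces in abelian categories \cite{De}.

\medskip

In Section~\ref{sec:amp} we prove that Morita equivalent simple spin algebras give the same amplitudes up to an Euler term. The oriented counterpart of this goes back to \cite{CR}. Section~\ref{sec:cft} applies the results to two questions raised in \cite{NR}, namely how to classify the input data for a rational chiral algebra, and which spin theories are obtained. We address the second one only at the level of Neveu-Schwarz bulk algebras.

Some cases remain open. We do not know whether $r(A)\le2$ holds in every finite spherical tensor category over $\Cb$. Non-abelian defect categories, such as those of Landau-Ginzburg models, are outside our setting. Finally, as in \cite{NR}, the oriented theory $Q$ is taken as given.

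\section{Frobenius algebras in a pivotal tensor category}\label{sec:frob}

\subsection{Conventions}

A {\em tensor category} is a $\Cb$-linear abelian rigid monoidal category with bilinear tensor product, finite-dimensional morphism spaces, objects of finite length and $\mathrm{End}(\one)=\Cb$. Its tensor product is exact \cite[Sect.\,4.2]{EGNO}. Throughout, $\Dc$ is a strict pivotal tensor category with duality maps
$$
\ev_M:M^*\otimes M\to\one~,\quad \coev_M:\one\to M\otimes M^*~,
$$
$$
\tev_M:M\otimes M^*\to\one~,\quad \tcoev_M:\one\to M^*\otimes M~.
$$
The partial traces of $h:X\otimes M\to M$ and $g:M\otimes X\to M$ are the following morphisms $X\to\one$:
\begin{align*}
\tr_r(h)&=\tev_M\circ(h\otimes\id)\circ(\id_X\otimes\coev_M)~,\\
\tr_l(g)&=\ev_M\circ(\id\otimes g)\circ(\tcoev_M\otimes\id_X)~.
\end{align*}
We call $\Dc$ {\em spherical} if $\tr_l=\tr_r$ for $X=\one$.

Let $(A,\mu,\eta,\Delta,\varepsilon)$ be a Frobenius algebra in $\Dc$, with pairing $b=\varepsilon\circ\mu$ and copairing $\gamma=\Delta\circ\eta$. We write identities between morphisms in terms of variables. A variable stands for a tensor factor of the source, juxtaposition stands for $\mu$, and $\gamma=\gamma'\otimes\gamma''$. As long as the variables keep their order, this makes sense in any monoidal category. For example,
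\begin{equation}\label{eq:frob}
\Delta(a)=a\gamma'\otimes\gamma''=\gamma'\otimes\gamma''a~,\qquad
\varepsilon(a\gamma')\gamma''=a=\gamma'\varepsilon(\gamma''a)~.
\end{equation}
The algebra is {\em $\Delta$-separable} if $\mu\circ\Delta=\id$, that is, if $\gamma'\gamma''=1$.

The space $E=\Dc(\one,A)$ is a finite-dimensional algebra with unit $1=\eta$. For $x\in E$ let $L_x,R_x:A\to A$ be left and right multiplication by $x$. Every morphism $A\to\one$ is of the form $\varepsilon\circ L_x$ for a unique $x\in E$.

The pairing gives two isomorphisms $A\to A^*$, namely $\Phi_1=(b\otimes\id)\circ(\id\otimes\coev_A)$ and $\Phi_2=(\id\otimes b)\circ(\tcoev_A\otimes\id)$. The {\em Nakayama automorphism} is $N=\Phi_2^{-1}\circ\Phi_1$, as in \cite{NR}. It is an automorphism of Frobenius algebras \cite{FS}, so that $\varepsilon\circ N=\varepsilon$ and $(N\otimes N)\circ\gamma=\gamma$. The zig-zag identities give
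$$
\ev_A\circ(\Phi_1\otimes\id)=b=\tev_A\circ(\id\otimes\Phi_2)~,
$$
$$
\coev_A=(\id\otimes\Phi_1)\circ\gamma~,\qquad
\tcoev_A=(\Phi_2\otimes\id)\circ\gamma~.
$$
Partial traces over $A$ therefore take the form
\begin{equation}\label{eq:traces}
\tr_r(h)=b\circ(h\otimes N)\circ(\id_X\otimes\gamma)~,\qquad
\tr_l(g)=b\circ(N^{-1}\otimes g)\circ(\gamma\otimes\id_X)~.
\end{equation}
By pivotality, $\ev_A\circ(f\otimes\id)=\tev_A\circ(\id\otimes f)$ for $f:\one\to A^*$. Taking $f=\Phi_1\circ x$ with $x\in E$ gives the first of the identities
\begin{equation}\label{eq:slide}
\varepsilon(xa)=\varepsilon(aN(x))~,\qquad
\gamma'x\otimes\gamma''=\gamma'\otimes N^{-1}(x)\gamma''~.
\end{equation}
The second follows from the first by pairing its left tensor factor with $a$.

\begin{lemma}\label{lem:ideals}
Each two-sided ideal of a $\Delta$-separable Frobenius algebra $A$ is a direct summand of $A$ as a bimodule.
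\end{lemma}

\begin{proof}
The category of $A$-$A$-bimodules is abelian, with finite-dimensional morphism spaces and objects of finite length. The product $M\otimes_AM'$ is the image of a natural idempotent on $M\otimes M'$, so it is exact in both arguments. Bimodules have duals \cite[Sect.\,4]{CR}. In a monoidal category with these properties the unit object is semisimple \cite[Thm.\,4.3.8]{EGNO}. Here the unit object is $A$.
\end{proof}

We call $A$ {\em simple} if it is simple as a bimodule. Central idempotents are fixed by $N$, by \eqref{eq:slide}. Hence every $\Delta$-separable Frobenius algebra is a finite product of simple ones.

\subsection{Twisted centres}

From now on $A$ is a simple $\Delta$-separable Frobenius algebra. For $k\in\Zb$ and $x\in E$ set
\begin{equation}
Z_k=\{\,z\in E\mid N^k(a)\,z=z\,a\,\}~,\qquad P_k(x)=N^k(\gamma')\,x\,\gamma''~.
\end{equation}

\begin{lemma}\label{lem:Zk}
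\begin{enumerate}
\item $P_k$ is a projector from $E$ onto $Z_k$.
\item $Z_0=\Cb1$. Each non-zero $z\in Z_k$ is invertible and satisfies $N(z)=z$.
\item There is an integer $r(A)\ge1$ such that $Z_k\neq0$ if and only if $r(A)$ divides $k$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:frob} we have $N^k(a)P_k(x)=N^k(a\gamma')x\gamma''=P_k(x)a$. For $z\in Z_k$ we have $P_k(z)=z\gamma'\gamma''=z$. This proves part 1.

For part 2, note that $L_z$ is a bimodule map from $A$ to $A$ with left action twisted by $N^k$. Both bimodules are simple. Thus $Z_0=\Cb1$, and a non-zero $z\in Z_k$ is invertible with $N^k(a)=zaz^{-1}$. In particular $N^k(z)=z$. On the other hand,
$$
\varepsilon(aN(z))=\varepsilon(za)=\varepsilon(N^k(a)z)=\varepsilon(aN^{-k}(z))~,
$$
so that $N^{k+1}(z)=z$. Hence $N(z)=z$.

By part 2, the $k$ with $Z_k\ne0$ form a subgroup of $\Zb$. The minimal polynomial of $N$ has non-zero constant term, so $\id_A=\sum_{k=1}^d\alpha_kN^k$ for some $d$ and some $\alpha_k\in\Cb$. Then $1=P_0(1)=\sum_{k=1}^d\alpha_kP_k(1)$, and the subgroup is not zero.
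\end{proof}

Thus $r(A)$ is the order of $N$ modulo inner automorphisms, and it is always finite. We define a linear form $\lambda:E\to\Cb$ by $P_0(x)=\lambda(x)1$.

\begin{lemma}\label{lem:nil}
If $x\in E$ is nilpotent and $N(x)=x$, then $\lambda(x)=0$.
\end{lemma}

\begin{proof}
Let $x^n=0$ and set $F_j=\ker R_x^j$ and $G_j=\mathrm{im}\,L_x^j$. Then $\mu$ vanishes on $F_j\otimes G_j$. Put $g=\gamma'x\otimes\gamma''$. By \eqref{eq:slide}, the morphism $(R_x^j\otimes\id)\circ g=\gamma'\otimes x^{j+1}\gamma''$ factors through $A\otimes G_{j+1}$. Since $\otimes$ is exact, $g$ factors through $F_j\otimes A+A\otimes G_{j+1}$ for every $j\geq0$.

Let $W_j=\sum_{i<j}F_i\otimes G_i$. The modular law and exactness of $\otimes$ give
$$
(W_j+A\otimes G_j)\cap(F_j\otimes A+A\otimes G_{j+1})=W_{j+1}+A\otimes G_{j+1}~.
$$
Starting from $G_0=A$, induction shows that $g$ factors through $W_j+A\otimes G_j$ for all $j$. As $G_n=0$, it factors through $W_n$, and so $P_0(x)=\mu\circ g=0$.
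\end{proof}

\subsection{Changing the counit}

The counits which make the algebra $A$ Frobenius are the $\varepsilon_u=\varepsilon\circ L_u$ with $u\in E$ invertible. By \eqref{eq:frob} the copairing of $\varepsilon_u$ is $\gamma'\otimes u^{-1}\gamma''$. By \eqref{eq:slide} the two isomorphisms $A\to A^*$ become $\Phi_1\circ L_u$ and $\Phi_2\circ R_{N(u)}$. The new structure therefore satisfies
\begin{equation}\label{eq:change}
\mu\circ\Delta_u=\lambda(u^{-1})\,\id_A~,\qquad N_u(a)=N(uau^{-1})~.
\end{equation}

\begin{proposition}\label{prop:counit}
Let $k\ge2$. There is a counit for which $A$ is $\Delta$-separable with $N^k=\id$ if and only if $r(A)$ divides $k$.
\end{proposition}

\begin{proof}
If $N_u^k=\id$, then $N^k$ is inner by \eqref{eq:change}. Conversely, let $z\in Z_k$ be non-zero. By Lemma~\ref{lem:Zk}, $\Cb[z]\subset E$ consists of $N$-fixed elements and $z$ is invertible. Choose $v\in\Cb[z]$ with $v^k=z$.

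Let $e_j$ be the primitive idempotents of $\Cb[z]$. Then $ve_j$ is the sum of $v_je_j$ and a nilpotent element, for some $v_j\in\Cb^\times$. Lemma~\ref{lem:nil} gives $\lambda(v)=\sum_jv_j\lambda(e_j)$. Since $\sum_j\lambda(e_j)=1$, some term of this sum is non-zero. If $\lambda(v)=0$, multiply the corresponding component $ve_j$ by a $k$'th root of unity other than $1$. This preserves $v^k=z$ and makes $\lambda(v)$ non-zero.

Now set $u=\lambda(v)\,v^{-1}$. Then $\lambda(u^{-1})=1$. Since $N(u)=u$, we also have $N_u^k(a)=zu^k\,a\,(zu^k)^{-1}=a$.
\end{proof}

\section{The square of the Nakayama automorphism}\label{sec:square}

By Proposition~\ref{prop:counit}, $A$ can be made into a spin algebra as soon as $P_{-2}\neq0$. In this section we give two situations in which this holds, and an example in which it does not.

\subsection{Spherical categories}

\begin{lemma}\label{lem:sphere}
If $\Dc$ is spherical, then $\varepsilon(P_{-2}(y))=\varepsilon(y)$ for all $y\in E$.
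\end{lemma}

\begin{proof}
Apply \eqref{eq:traces} to $L_y\circ N$ and use $(N\otimes N)\circ\gamma=\gamma$:
\begin{align*}
\tr_r(L_y\circ N)&=\varepsilon\big(yN(\gamma')N(\gamma'')\big)=\varepsilon(y)~,\\
\tr_l(L_y\circ N)&=\varepsilon\big(N^{-1}(\gamma')\,y\,N(\gamma'')\big)=\varepsilon(P_{-2}(y))~.\qedhere
\end{align*}
\end{proof}

This is of use only if $\varepsilon$ does not vanish on $E$, which is equivalent to $\eta:\one\to A$ being a split monomorphism.

\subsection{The centre of an algebra in a ribbon category}

Let now $\Dc$ be ribbon, with braiding $c$ and twist $\theta$. We make no assumption on $\eta$. We say that a variable in $X$ {\em passes} a word in $Y$ if it starts to the left of that word and is moved to its right by $c_{X,Y}$. A morphism $f:X\to A$ is {\em central} if
$$
\mu\circ(\id_A\otimes f)\circ c_{X,A}=\mu\circ(f\otimes\id_A)~,
$$
that is, if $af=fa$, where on the left $f$ passes $a$. Define $\Pi:A\to A$ by
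\begin{equation}
\Pi=\mu\circ(\mu\otimes\id)\circ(c_{A,A}\otimes\id)\circ(\id_A\otimes\gamma)~.
\end{equation}
Thus $\Pi(x)=\gamma'x\gamma''$, where $x$ passes $\gamma'$. The image $B$ of $\Pi$ is the left centre of $A$. For symmetric $A$ it is studied in \cite{FFRS}. We need the following properties without that assumption.

\begin{lemma}\label{lem:B}
$\Pi$ is an idempotent, $B$ is a commutative unital subalgebra whose embedding into $A$ is central, and $\Pi:A\to B$ is a map of $B$-$B$-bimodules.
\end{lemma}

\begin{proof}
If $\Pi(x)$ passes $a$, then $a\Pi(x)=a\gamma'x\gamma''$ with $x$ passing $a\gamma'$. By \eqref{eq:frob} and naturality of $c$ this equals $\Pi(x)a$. So $\Pi$, and with it the embedding of $B$, is central.

Let $w$ be a variable in $B$. In $\Pi(wa)=\gamma'wa\gamma''$ the variable $w$ passes $\gamma'$, and centrality gives $\Pi(wa)=w\Pi(a)$. In $\Pi(aw)=\gamma'aw\gamma''$ we use centrality to let $w$ pass $\gamma''$ as well. It has then passed all of $\gamma$, and naturality gives $\Pi(aw)=\Pi(a)w$. Since $\Pi(1)=1$, we get $\Pi(w)=w$ and $\Pi(ww')=ww'$. Commutativity is centrality restricted to $B\otimes B$.
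\end{proof}

\begin{lemma}\label{lem:Bsep}
There is a morphism $s=s'\otimes s'':\one\to B\otimes B$ such that $s's''=1$ and $ws'\otimes s''=s'\otimes s''w$ for $w$ in $B$.
\end{lemma}

\begin{proof}
Let $A^e$ be the object $A\otimes A$ with product $(\mu\otimes\mu)\circ(\id_A\otimes c_{A,A\otimes A})$. In variables,
$$
(x\otimes y)(a\otimes a')=xa\otimes a'y~,\qquad\text{where $y$ passes $a$ and $a'$.}
$$
This is the braided tensor product of $A$ with the opposite algebra, whose product and coproduct are $\mu\circ c_{A,A}$ and $c_{A,A}^{-1}\circ\Delta$. Both operations preserve $\Delta$-separable Frobenius algebras \cite[Sect.\,3.5]{FRS}, so Lemma~\ref{lem:ideals} applies to $A^e$.

Let $K\subset A^e$ be the image of
$$
d:A\otimes B\otimes A\to A\otimes A~,\qquad d(x\otimes w\otimes y)=xw\otimes y-x\otimes wy~.
$$
It is a left ideal, because $(x\otimes y)\,d(a\otimes w\otimes a')=d(xa\otimes w\otimes a'y)$, where $y$ passes $a$, $w$ and $a'$. To see that it is a right ideal, compute
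\begin{align*}
d(x\otimes w\otimes y)\,(a\otimes a')
&\overset{(1)}{=}xwa\otimes a'y-xa\otimes a'wy\\
&\overset{(2)}{=}xaw\otimes a'y-xa\otimes wa'y
\;=\;d(xa\otimes w\otimes a'y)~.
\end{align*}
In all terms $y$ passes $a$ and $a'$. Step 1 is the definition of the product. After it, $w$ passes nothing in the first term, and it passes $a$ and $a'$ in the second. Step 2 uses centrality of $B$ once in each term. After it, $w$ passes exactly $a$ in both terms.

By Lemma~\ref{lem:ideals} there is an idempotent $q$ on $A^e$ with kernel $K$ which commutes with left multiplication. Left multiplication by $x\otimes1$ is the left action of $A$ on the first factor. Left multiplication by $1\otimes y$ is the right action on the second factor, precomposed with the natural isomorphism $c_{A,A\otimes A}$. So $q$ commutes with both of these actions.

Put $t=t'\otimes t''=q(1\otimes1)$. Then $wt'\otimes t''-t'\otimes t''w=q(d(1\otimes w\otimes1))=0$, and $t-1\otimes1$ factors through $K$. Define $s=(\Pi\otimes\Pi)\circ t$. As $\Pi$ is a $B$-$B$-bimodule map, $s$ has the second required property, and $\mu\circ(\Pi\otimes\Pi)\circ d=0$. The latter gives $s's''=\Pi(1)\Pi(1)=1$.
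\end{proof}

\begin{lemma}\label{lem:Bdual}
$B^*\cong B$. In particular, $\Dc(B,\one)\neq0$.
\end{lemma}

\begin{proof}
Let $J\subset B$ be the image of $g=(\ev_B\otimes\id)\circ(\id\otimes s):B^*\to B$. Since $s=(\id\otimes g)\circ\coev_B$, the morphism $s$ factors through $B\otimes J$. The identity $s'\otimes s''w=ws'\otimes s''$ then shows that $\mu\circ(g\otimes\id_B)$ factors through $J$, that is, $JB\subset J$. By commutativity also $BJ\subset J$. Hence $1=s's''$ factors through $J$, and $B\subset JB\subset J$.

So $g$ is an epimorphism between objects of the same finite length, and therefore an isomorphism. Finally $\Dc(B,\one)\cong\Dc(\one,B^*)\cong\Dc(\one,B)$, which contains $\eta$.
\end{proof}

It remains to relate functionals on $B$ to $Z_{-2}$. This is where the twist enters.

\begin{lemma}\label{lem:adjoint}
For all $y\in E$ we have $\varepsilon\circ L_y\circ\Pi=\varepsilon\circ L_{P_{-2}(y)}$.
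\end{lemma}

\begin{proof}
In a ribbon category, $\tev_A=\ev_A\circ c_{A,A^*}\circ(\theta_A\otimes\id)$ and $\tcoev_A=(\id\otimes\theta_A)\circ c_{A,A^*}\circ\coev_A$. For any $g:A\otimes X\to A$ we obtain
\begin{align*}
\tr_r(g\circ c_{X,A})
&\overset{(1)}{=}\ev_A\circ c_{A,A^*}\circ(\theta_Ag\otimes\id)\circ(\id_A\otimes c_{X,A^*}^{-1})\circ(\coev_A\otimes\id_X)\\
&\overset{(2)}{=}\ev_A\circ(\id\otimes\theta_Ag)\circ\big((c_{A,A^*}\circ\coev_A)\otimes\id_X\big)\\
&\overset{(3)}{=}\tr_l\big(\theta_A\circ g\circ(\theta_A^{-1}\otimes\id_X)\big)
\;\overset{(4)}{=}\;\tr_l(g)~.
\end{align*}
Step 1 inserts the formula for $\tev_A$ and moves $X$ past $\coev_A$ by naturality. In step 2 we move $\theta_Ag$ through $c_{A,A^*}$, which produces a factor $c_{X,A^*}$ cancelling its inverse. Step 3 is the formula for $\tcoev_A$, and step 4 is cyclicity of the partial trace.

Now take $X=A$ and $g(a\otimes x)=yN(a)x$, and evaluate both sides with \eqref{eq:traces}. The left hand side is $\varepsilon(yN(\gamma')xN(\gamma''))$ with $x$ passing $N(\gamma')$, which equals $\varepsilon(y\Pi(x))$. The right hand side is $\varepsilon(N^{-1}(\gamma')yN(\gamma'')x)=\varepsilon(P_{-2}(y)x)$.
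\end{proof}

We can now prove the main result.

\begin{theorem}\label{thm:main}
Let $A$ be a $\Delta$-separable Frobenius algebra in a pivotal tensor category $\Dc$. Suppose that
\begin{enumerate}
\item $\Dc$ is ribbon, or
\item $\Dc$ is spherical and the unit of each simple factor of $A$ is a split monomorphism. (The condition on $A$ always holds if $\Dc$ is semisimple.)
\end{enumerate}
Then there is an invertible $u\in\Dc(\one,A)$ such that $A$, with the same product and the counit $\varepsilon\circ L_u$, is a $\Delta$-separable Frobenius algebra with $N^2=\id$.
\end{theorem}

\begin{proof}
We may treat the simple factors separately, so let $A$ be simple.

In case 1, Lemma~\ref{lem:Bdual} provides a non-zero $\varphi:B\to\one$. Write $\varphi\circ\Pi=\varepsilon\circ L_y$ with $y\neq0$. Since $\Pi$ is idempotent, Lemma~\ref{lem:adjoint} gives $P_{-2}(y)=y$.

In case 2, a left inverse of $\eta$ has the form $\varepsilon\circ L_y$ with $\varepsilon(y)=1$, and Lemma~\ref{lem:sphere} gives $P_{-2}(y)\neq0$.

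In both cases $Z_{-2}\neq0$, so that $r(A)$ divides $2$. Now apply Proposition~\ref{prop:counit}.
\end{proof}

\subsection{Example: every order occurs in a spherical category}

Let $\mathcal S$ be the abelian envelope of Deligne's category $\mathrm{Rep}(S_t)$ at $t=0$, see \cite{De,CO}. We only need the following facts. It is a symmetric tensor category containing a commutative symmetric $\Delta$-separable Frobenius algebra $X$ with $\varepsilon\circ\eta=0$. The space $\mathcal S(X,\one)$ is spanned by $\varepsilon$, and $\mathcal S(X\otimes X,\one)$ is spanned by $\varepsilon\otimes\varepsilon$ and $b$.

The unit of $X$ does not split, so case 1 of Theorem~\ref{thm:main} is not contained in case 2. The same algebra can be used to show that one cannot merge the two cases.

\begin{proposition}\label{prop:sharp}
For each $r\ge1$ there is a spherical tensor category containing a simple $\Delta$-separable Frobenius algebra $A$ with $r(A)=r$.
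\end{proposition}

\begin{proof}
Let $\mathcal P=\mathcal S^{\boxtimes r}\rtimes\Zb_r$, where the generator $g$ permutes the factors cyclically. It is $\Zb_r$-graded. Multiply its obvious pivotal structure by $\zeta^k$ in degree $k$, where $\zeta=e^{2\pi i/r}$. Write $X_j$, $j\in\Zb_r$, for the copy of $X$ in the $j$'th factor, and put $F=X_0$. Let $\Dc$ be the category of $F$-$F$-bimodules in $\mathcal P$. As $F$ is simple, symmetric and $\Delta$-separable, $\Dc$ is a pivotal tensor category whose duals are those of $\mathcal P$ \cite[Sect.\,4]{CR}.

We first show that $\Dc$ is spherical. Let $f$ be an endomorphism of a bimodule $M$ of degree $k$, with right and left traces $t_r,t_l\in\Cb$ in $\Dc$. Then $t_r\varepsilon_F$ is the right partial trace in $\mathcal P$ of $f$ composed with the left $F$-action. Likewise, $t_l\varepsilon_F$ is the left partial trace of $f$ composed with the right action.

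Now $M$ amounts to an object of the symmetric category $\mathcal S^{\boxtimes r}$ with an action of $X_0\otimes X_k$. Let $h:X_0\otimes X_k\to\one$ be the partial trace of $f$ composed with this action. Up to factors $\zeta^{\pm k}$, the morphisms $t_r\varepsilon$ and $t_l\varepsilon$ are the restrictions of $h$ to the two tensor factors. If $k\neq0$, then $h$ is a multiple of $\varepsilon\otimes\varepsilon$, and both restrictions vanish because $\varepsilon\circ\eta=0$. If $k=0$, then $h$ is a linear combination of $\varepsilon\otimes\varepsilon$ and $b$, and the two restrictions agree. So $t_r=t_l$.

Next let $Y=X_0\otimes\dots\otimes X_{r-1}$, and let $A=\bigoplus_kY\otimes g^k$ be the crossed product algebra. It is a $\Delta$-separable Frobenius algebra in $\mathcal P$, with counit $r\varepsilon_Y$ supported in degree zero and copairing $\frac1r\sum_k\gamma_Y'g^k\otimes g^{-k}\gamma_Y''$. It is symmetric for the obvious pivotal structure. For the modified one, $N$ therefore acts as $\zeta^{\pm k}$ in degree $k$ and has order $r$.

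The counit factors as $\varepsilon_F\circ\varepsilon'$, where the bimodule map $\varepsilon':A\to F$ applies $r\,\varepsilon^{\otimes(r-1)}$ to the other factors of $Y$. With counit $\varepsilon'$ and the image of the copairing in $A\otimes_FA$, the algebra $A$ is $\Delta$-separable Frobenius in $\Dc$. The maps $\Phi_1$ and $\Phi_2$, and hence $N$, are the same as in $\mathcal P$. Finally, $\Dc(F,A)\subset\mathcal P(\one,A)=\Cb\eta$. So $A$ is simple, and $Z_k\neq0$ if and only if $N^k=\id$.
\end{proof}

For $r\geq3$, no choice of counit turns this $A$ into a spin algebra.

\section{Amplitudes on spin surfaces}\label{sec:amp}

Fix a quantum field theory $Q$ with defects in the sense of \cite[Sect.\,3]{NR}, which satisfies Assumptions 3 and 4 of that paper. Let $\Dc$ be a pivotal tensor category of topological defects of $Q$. Theorem~\ref{thm:main} involves a choice of $u$, and we now determine how the spin theory depends on it.

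\subsection{Defect networks and state spaces}

We recall from \cite[Sect.\,4]{NR} what we need. For a spin algebra $A$ and a spin surface $\Sigma$, the amplitude $Q^A(\Sigma)$ is the value of $Q$ on a network $\Gamma$ of $A$-lines dual to a triangulation. After writing out all junctions, this network has the following properties.
\begin{itemize}
\item[(a)] Its vertices are $\mu$, $\eta$, $\Delta$ and $\varepsilon$, and one line starts on each boundary circle.
\item[(b)] Its faces are discs. For each boundary circle there is one face adjacent to it. We call the other faces {\em inner}.
\item[(c)] Using the Frobenius algebra relations, the lines around an inner face can be rearranged into a bubble $\mu\circ(N^k\otimes\id)\circ\Delta$ with $k$ even. That $k$ is even is the admissibility condition for the edge signs, see \cite[Sect.\,4.9]{NR14}.
\end{itemize}

A junction $f:Z\otimes X\to Y\otimes Z$ whose $Z$-line encircles a boundary circle acts on state spaces by a linear map $T[f]:\Hc_X\to\Hc_Y$. By \cite[Lem.\,4.3]{NR},
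\begin{equation}\label{eq:T}
T[(\id\otimes h)\circ f]=T[f\circ(h\otimes\id)]~,\qquad
T[g]\circ T[f]=T[(g\otimes\id)\circ(\id\otimes f)]~.
\end{equation}
For a boundary circle of type $\delta\in\{NS,R\}$ put
$$
P_A^\delta=T[f_\nu]~,\qquad f_\nu=\Delta\circ\mu\circ(N^\nu\otimes\id)~,
$$
where $\nu=1$ for $NS$ and $\nu=0$ for $R$. This is a projector on $\Hc_A$, and its image $\Hc_A^\delta$ is the state space of $Q^A$. The amplitudes are unchanged if $P_A^\delta$ is applied to an argument \cite[Lem.\,4.5]{NR}.

We say that two spin theories {\em agree up to an Euler term} if, after identifying their state spaces by suitable even isomorphisms, their amplitudes differ by $\kappa^{\chi(\Sigma)}$ for a constant $\kappa\in\Cb^\times$.

\subsection{Corners}

Let $A$ be a simple spin algebra, and let $e\in E$ be an idempotent with $N(e)=e$ and $\lambda:=\lambda(e)\neq0$. The {\em corner} $A_e=eAe$ is the image of $p=L_e\circ R_e$. Write $\iota:A_e\to A$ and $\pi:A\to A_e$ for the embedding and the projection.

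By \eqref{eq:slide}, $A_e$ is Frobenius with counit $\varepsilon\circ\iota$ and coproduct $(\pi\otimes\pi)\circ\Delta\circ\iota$, and its Nakayama automorphism is the restriction of $N$. Since $e\gamma'e\gamma''e=\lambda e$, it becomes a spin algebra if we rescale these maps to
\begin{equation}\label{eq:corner}
\varepsilon_e=\lambda\,\varepsilon\circ\iota~,\qquad
\Delta_e=\lambda^{-1}(\pi\otimes\pi)\circ\Delta\circ\iota~.
\end{equation}

\begin{lemma}\label{lem:corner}
The map $U=P_A^\delta\circ T[\iota]$ is an isomorphism $\Hc_{A_e}^\delta\to\Hc_A^\delta$, and
$$
Q^{A_e}(\Sigma)=\lambda^{\chi(\Sigma)}\;Q^A(\Sigma)\circ(U\otimes\dots\otimes U)~.
$$
\end{lemma}

\begin{proof}
We begin with the amplitudes. Let $n_\Delta$ and $n_\varepsilon$ count the vertices $\Delta$ and $\varepsilon$ of $\Gamma$. By \eqref{eq:corner}, the $A_e$-network equals $\lambda^{n_\varepsilon-n_\Delta}$ times the $A$-network with $p$ inserted on each line and $\iota$ inserted at each boundary circle. Count the starting points on the boundary as vertices of $\Gamma$. Then every vertex has one outgoing line, except that $\Delta$ has two and $\varepsilon$ has none. Hence $n_\varepsilon-n_\Delta=\chi(\Gamma)$.

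An insertion of $p$ attaches a copy of $e$ to each side of a line. These copies slide along the boundary of a face. They move through $\mu$ and $\eta$ by the algebra axioms, and through $\varepsilon$ and $\Delta$ by \eqref{eq:frob} and \eqref{eq:slide}. So we can merge them into a single copy in each face.

In a face adjacent to a boundary circle, this copy is absorbed by $\iota$. In an inner face, property (c) turns it into $\mu\circ(N^k\otimes L_e)\circ\Delta=L_{P_k(e)}=\lambda\,\id_A$, so removing it produces a factor $\lambda$. By property (b), the number of inner faces is $\chi(\Sigma)-\chi(\Gamma)$. This proves the formula for the amplitudes.

For the state spaces we claim that
\begin{equation}\label{eq:UU}
T[\pi]\circ P_A^\delta\circ T[\iota]=\lambda P_{A_e}^\delta~,\qquad
P_A^\delta\circ T[p]\circ P_A^\delta=\lambda P_A^\delta~.
\end{equation}
The first composite is $T[f]$ for $f(a\otimes x)=\pi(N^\nu(a)x\gamma')\otimes\gamma''$, with $x$ in $A_e$. Here $a$ may be replaced by $eae$, so $f=f\circ(\iota\pi\otimes\id)$. Moving $\pi$ to the outgoing line by \eqref{eq:T} gives $T[(\pi\otimes\pi)\circ f_\nu\circ(\iota\otimes\iota)]=\lambda P_{A_e}^\delta$.

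By \eqref{eq:T}, the second composite is $T[f]$ for
$$
f(a_2\otimes a_1\otimes x)=N^\nu(a_2\,e\,a_1)\,x\,\gamma'e\,\tilde\gamma'\otimes\tilde\gamma''\otimes\gamma''~,
$$
where $\tilde\gamma$ is a second copy of $\gamma$. Put $m=\mu\circ(\id\otimes L_e)$ and $h=(\id\otimes L_e)\circ\Delta$. Sliding the last $e$ onto $\gamma''$ and using coassociativity gives $f=(\id\otimes h)\circ f_\nu\circ(m\otimes\id)$. Since $m\circ h=\lambda\,\id_A$, the first identity in \eqref{eq:T} gives $T[f]=\lambda P_A^\delta$.

It follows from \eqref{eq:UU} that $\lambda^{-1}T[\pi]$ maps $\Hc_A^\delta$ into $\Hc_{A_e}^\delta$ and is inverse to $U$.
\end{proof}

\subsection{Morita invariance}

The next theorem only refers to the underlying algebras. No compatibility between the Morita equivalence and the counits is assumed.

\begin{theorem}\label{thm:morita}
Let $A_1,A_2\in\Dc$ be simple spin algebras which are Morita equivalent as algebras. Then $Q^{A_1}$ and $Q^{A_2}$ agree up to an Euler term.
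\end{theorem}

\begin{proof}
We realise both algebras as corners of one spin algebra. Choose a Morita context $M\otimes_{A_2}M'\cong A_1$, $M'\otimes_{A_1}M\cong A_2$. It defines an algebra
$$
L=\begin{pmatrix}A_1&M\\M'&A_2\end{pmatrix}
$$
with diagonal idempotents $e_1,e_2$. For $\alpha_1,\alpha_2\in\Cb^\times$ let $\varepsilon_L=\alpha_1\varepsilon_1+\alpha_2\varepsilon_2$, extended by zero on $M$ and $M'$.

Let $n_1:\one\to M'\otimes M$ be the image of the unit of $A_2$ under the section $m'\otimes_{A_1}m\mapsto m'\gamma_1'\otimes\gamma_1''m$ of the projection onto $M'\otimes_{A_1}M$. By \eqref{eq:frob} and associativity of $L$,
$$
\varepsilon_1(m\,n_1')\,n_1''=m~,\qquad n_1'\,\varepsilon_1(n_1''m')=m'~,\qquad n_1'n_1''=e_2~.
$$
Define $n_2:\one\to M\otimes M'$ in the same way from $\gamma_2$. Then $L$ is Frobenius, and
\begin{equation}\label{eq:link}
\gamma_L=\alpha_1^{-1}(\gamma_1+n_1)+\alpha_2^{-1}(\gamma_2+n_2)~,\qquad
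\gamma_L'\,e_i\,\gamma_L''=\alpha_i^{-1}1~.
\end{equation}

The automorphism $N_L$ fixes $e_1$ and $e_2$, and it restricts to the Nakayama automorphisms of $A_1$ and $A_2$. Hence $N_L^2$ is a bimodule automorphism of the simple bimodule $M$. It acts there as a scalar, and on $M'$ as the inverse scalar. On $M$ the map $\Phi_1$ is proportional to $\alpha_1$ and $\Phi_2$ is proportional to $\alpha_2$. So the scalar is $\rho\,(\alpha_1/\alpha_2)^2$, with $\rho\neq0$ independent of the $\alpha_i$.

Thus $N_L^2=\id$ for two opposite values of $\alpha_1/\alpha_2$. At least one of them differs from $-1$. Choose such a value, and rescale so that $\alpha_1^{-1}+\alpha_2^{-1}=1$. By \eqref{eq:link}, $L$ is then a spin algebra with $\lambda(e_i)=\alpha_i^{-1}$. It is simple because $Z_0(L)=\Cb1$. By \eqref{eq:corner}, its corner at $e_i$ is $A_i$ with the original counit. Applying Lemma~\ref{lem:corner} to both corners proves the theorem.
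\end{proof}

Combining Theorems~\ref{thm:main} and~\ref{thm:morita} with the construction of \cite{NR} gives the result announced in the introduction.

\begin{corollary}\label{cor:qft}
Let $A\in\Dc$ be a simple $\Delta$-separable Frobenius algebra, with no condition on its Nakayama automorphism. Suppose that $\Dc$ is ribbon, or that $\Dc$ is spherical and the unit of $A$ splits. Then $A$ determines a quantum field theory on spin surfaces. Up to an Euler term, this theory depends only on the Morita class of the algebra $A$.
\end{corollary}

If $Q$ assigns a non-zero amplitude to some sphere without defects, then $\Dc$ is spherical, because the left and right closures of a junction are isotopic on the sphere. For such a theory the corollary covers every semisimple tensor category of defects.

\section{Application to two-dimensional rational conformal field theory}\label{sec:cft}

Let $\Cc$ be a modular fusion category, for example the representation category of a rational vertex operator algebra. We do not assume unitarity. As in \cite[Sect.\,5.2]{NR} we work in $\hat\Cc=\Cc\boxtimes\SV$, where $\SV$ denotes finite-dimensional super vector spaces. The odd line is called $K_-$.

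\subsection{Classification of spin algebras}

All module categories in this section are finitely semisimple. For an indecomposable $\Cc$-module category $\Mc$, let $G_\Mc$ be the group of isomorphism classes of its module autoequivalences. An element $g\in G_\Mc$ with $g^2=1$ is {\em non-anomalous} if the corresponding homomorphism $\Zb_2\to G_\Mc$ lifts to an action on $\Mc$.

\begin{proposition}\label{prop:class}
Taking modules gives a bijection from Morita classes of simple spin algebras in $\hat\Cc$ to equivalence classes of indecomposable $\hat\Cc$-module categories. For each class of indecomposable $\Cc$-module categories $\Mc$, these consist of
\begin{enumerate}
\item the category $\Mc\boxtimes\SV$, and
\item the category $\Mc$ with $K_-$ acting by $g$, once for each conjugacy class of non-anomalous $g\in G_\Mc$ with $g^2=1$, including $g=1$.
\end{enumerate}
\end{proposition}

\begin{proof}
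The modules over a simple spin algebra form an indecomposable semisimple module category, which determines its Morita class. Conversely, each such category consists of the modules over an algebra $A$ which is simple as a right module and has $E=\Cb1$ \cite{Os}. This algebra is separable, since its category of bimodules is semisimple \cite[Thm.\,2.18]{ENO}.

For any non-zero $\varepsilon:A\to\one$, the map $\Phi_1$ is a non-zero map of right modules. It is thus injective, and an isomorphism by comparing lengths. So $A$ is Frobenius. A separability idempotent $\sigma$ satisfies
$$
\sigma=\gamma'\otimes\varepsilon(\gamma''\sigma')\sigma''=\gamma'\otimes\varepsilon(\sigma')\sigma''\gamma''~,
$$
so it is a multiple of $\gamma$. After rescaling $\varepsilon$, the algebra is $\Delta$-separable, and Theorem~\ref{thm:main} makes it a spin algebra.

The list is the simplest case of Clifford theory for module categories \cite{Ga}. A $\hat\Cc$-module category is a $\Cc$-module category with a $\Zb_2$-action. If it is indecomposable, then over $\Cc$ it either has two components exchanged by $K_-$, which is case 1, or it remains indecomposable. In the second case the action is determined by $g$, because $H^2(\Zb_2,\Cb^\times)=0$.
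\end{proof}

Case 2 is the algebraic form of the Jordan-Wigner transformation used in \cite{HNT,RW}. The free fermion of \cite{NR} is the Ising category with $\Mc=\Cc$ and $g$ given by fusion with the simple current. By Theorem~\ref{thm:morita}, each entry of the list gives a single spin theory up to an Euler term.

\subsection{Neveu-Schwarz bulk algebras}

Let $\mathcal E=\Cc\boxtimes\Cc^{\mathrm{rev}}\boxtimes\SV$. The Drinfeld centre $\Zc(\hat\Cc)=\Zc(\Cc)\boxtimes\Zc(\SV)$ is $\Zb_2$-graded by the monodromy with $K_-\in\mathcal E$, and its trivial component is $\mathcal E$. Let $Z(A)=Z(A)_0\oplus Z(A)_1$ be the full centre \cite{Da} of a simple spin algebra $A$.

By \cite[Thm.\,5.4]{NR}, the multiplicity space of a simple object $U\boxtimes V\boxtimes K$ of $\mathcal E$ in $\Hc_A^{NS}$ is $\mathrm{Hom}_{AA}(A\otimes^+U\otimes^-V\otimes K,A)$. This is also its multiplicity space in $Z(A)$. We call the algebra $Z(A)_0\in\mathcal E$ the {\em Neveu-Schwarz bulk algebra} of $A$. Recall that an algebra $L$ is {\em connected \'etale} if it is commutative and separable and contains $\one$ exactly once.

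\begin{proposition}\label{prop:NS}
An algebra $L\in\mathcal E$ is the Neveu-Schwarz bulk algebra of a simple spin algebra in $\hat\Cc$ if and only if it is connected \'etale and $\FP(L)=\FP(\Cc)$.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:class} and \cite[Sect.\,4.2]{DMNO}, the full centres of simple spin algebras are precisely the Lagrangian algebras $L'\in\Zc(\hat\Cc)$. They satisfy $\FP(L')=2\,\FP(\Cc)$, and their local modules form $\mathbf{Vect}$.

If $L'$ were contained in $\mathcal E$, then $K_-\otimes L'$ would be an invertible local module with self-braiding $-1$, which is impossible. So $L'_1\neq0$. As $L'$ is simple, it is strongly graded, and $L_1'$ is an invertible $L_0'$-bimodule. Hence the connected \'etale algebra $L'_0$ has $\FP(L_0')=\frac12\FP(L')=\FP(\Cc)$.

Conversely, let $L$ be as stated. Its local modules in $\Zc(\hat\Cc)$ form a category which is Witt equivalent to $\Zc(\hat\Cc)$, and which is therefore a Drinfeld centre \cite[Sect.\,5]{DMNO}. A Lagrangian algebra in this category is a Lagrangian algebra $L'\supset L$ in $\Zc(\hat\Cc)$. Then $L\subset L'_0$, and the two have the same Frobenius-Perron dimension.
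\end{proof}

\subsection{Example: affine su(2) at level k}

The indecomposable module categories for $\widehat{su}(2)_k$ correspond to the ADE Dynkin diagrams with Coxeter number $k+2$ \cite{Os}. They can be described by bilinear forms on the edges of the diagram \cite{EO}. On a tree these forms are unique up to isomorphism, and every rescaling of the edges which preserves them is isomorphic to the identity functor. Hence $G_\Mc$ is the automorphism group of the diagram.

An involution which fixes a vertex is non-anomalous, since that vertex gives a module category of rank one. The only involutions without a fixed vertex are the reflections of $A_{k+1}$ for odd $k$. They are given by fusion with the simple current, whose associator is non-trivial for odd $k$, and so they are anomalous. For $D_4$ the three involutions are conjugate, and $E_7$ and $E_8$ have none. Proposition~\ref{prop:class} gives the following numbers of Morita classes of simple spin algebras.

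\begin{center}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{l|l|c}
level & diagrams & number of classes\\
\hline
$k$ odd & $A_{k+1}$ & $2$\\
$k=2$ & $A_3$ & $3$\\
$k=10$ & $A_{11},\,D_7,\,E_6$ & $9$\\
$k=16$ & $A_{17},\,D_{10},\,E_7$ & $8$\\
$k=28$ & $A_{29},\,D_{16},\,E_8$ & $8$\\
all other even $k\geq4$ & $A_{k+1},\,D_{k/2+2}$ & $6$
\end{tabular}
\end{center}

Fermionic $\widehat{su}(2)_k$ partition functions were classified in \cite{Ka} by means of the Jordan-Wigner transformation. The results above show that no spin algebra in $\hat\Cc$ leads to anything beyond this procedure.

\subsection{Example: spin without parity and without simple currents}

In the examples of \cite{NR,RSW}, the dependence on the spin structure comes from an invertible object. This is not necessary. Lin and Zheng \cite[Thm.\,1.1, Lem.\,3.1]{LZ} construct a modular category $\Cc$ which has a unique pivotal structure and no invertible object other than $\one$. It contains a connected \'etale algebra $A$ of quantum dimension zero.

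As in the proof of Proposition~\ref{prop:class}, $A$ is $\Delta$-separable Frobenius with $E=\Cb1$ and $\varepsilon(1)\neq0$. If $N$ were the identity, \eqref{eq:traces} would give $\dim(A)=\varepsilon(1)\neq0$. Hence $r(A)=2$. So even in a modular fusion category, and even if one may choose the pivotal structure, the conclusion $N^2=\id$ of Theorem~\ref{thm:main} cannot be strengthened to $N=\id$.

\end{document}
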